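\documentclass{amsart}
\usepackage{amssymb,esint}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\1{\mathbf{1}}
\newcommand\HH{\mathcal{H}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Well posedness after perturbation of the boundary]{Well posedness for elliptic systems with measurable coefficients after perturbation of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every self-adjoint elliptic system in divergence form, of any order and with bounded measurable coefficients, has well posed boundary value problems after an arbitrarily small perturbation of the boundary. The perturbed domain is chord-arc with small constant. The Dirichlet and Neumann problems are well posed in any prescribed compact part of the range of fractional smoothness exponents familiar from constant coefficients.

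For real symmetric second order equations we also solve the Dirichlet problem with data in~$L^2$. In dimensions three and higher this cannot be done with Lipschitz domains: there is an operator whose elliptic measure fails the $A_\infty$ condition in every bounded Lipschitz domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns systems of $N$ equations of order $2m$ in $\R^d$, $d=n+1\geq2$,
\begin{equation}\label{eqn:L}
(Lu)_j=\sum_{k=1}^N\sum_{|\alpha|=|\beta|=m}\partial^\alpha(A^{jk}_{\alpha\beta}\partial^\beta u_k).
\end{equation}
We regard $A(X)$ as a matrix acting on arrays. Our only assumption is that $A$ is measurable and that, for some $0<\lambda\leq\Lambda$, almost every $X$ and all arrays~$\xi$,
\begin{equation}\label{eqn:elliptic}
A(X)=A(X)^*,\qquad \lambda|\xi|^2\leq\langle A(X)\xi,\xi\rangle\leq\Lambda|\xi|^2.
\end{equation}
We call the case of real coefficients with $m=N=1$ the \emph{real scalar case}.

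Let $\Omega$ be a bounded domain and let $\delta(X)=\dist(X,\partial\Omega)$. For $0<s<1$ and $1<p<\infty$ we use the norm of \cite{BarM16,Bar16},
\[
\|H\|_{L^{p,s}_{av}(\Omega)}=\biggl(\int_\Omega\Bigl(\fint_{B(X,\delta(X)/2)}|H|^2\Bigr)^{p/2}\delta(X)^{p-1-ps}\,dX\biggr)^{1/p}.
\]
The test functions are $C_0^\infty(\Omega)$ for the Dirichlet problem and $C_0^\infty(\R^d)$ for the Neumann problem. Let $V^{p,s}$ be the closure in $L^{p,s}_{av}(\Omega)$ of the $m$th gradients of test functions. We say that the problem is \emph{well posed at $(s,1/p)$} if for each $H\in L^{p,s}_{av}(\Omega)$ there is exactly one $\nabla^mu\in V^{p,s}$ with
\begin{equation}\label{eqn:problem}
\int_\Omega\langle A\nabla^mu-H,\nabla^m\varphi\rangle=0\quad\text{for all test functions }\varphi,
\end{equation}
and if $\|\nabla^mu\|_{L^{p,s}_{av}}\leq C\|H\|_{L^{p,s}_{av}}$. Nonzero boundary data may be absorbed into $H$, as in \cite[Section~4.1]{Bar16}. The number $s$ measures the smoothness of $\nabla^{m-1}u$ on~$\partial\Omega$.

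\subsection{Earlier results}

For arbitrary coefficients, both problems are well posed in Lipschitz domains when $(s,1/p)$ is close to the energy point $(1/2,1/2)$; see \cite{MazMS10} for the Dirichlet problem and \cite{Bar16} for the Neumann problem. See \cite{BarMP25} for the second order Dirichlet problem in much rougher domains.

Larger ranges have required structure. For the biharmonic operator, the results of \cite{MitM13}, as reformulated in \cite{Bar16}, give well posedness in the region
\begin{equation}\label{eqn:region}
0<s<1,\qquad 1<p<\infty,\qquad \frac12-\frac1n<\frac1p-\frac sn<\frac12.
\end{equation}
For the Laplacian \cite{JerK95}, and for real symmetric second order coefficients that are independent of a transverse variable~$t$ \cite{BarM16}, one has the region
\begin{equation}\label{eqn:region:scalar}
0<s<1,\qquad \frac s2<\frac1p<\frac{1+s}2.
\end{equation}
Barton \cite{Bar16} showed that well posedness at a given point survives small $L^\infty$ perturbations of the coefficients.

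At the endpoint $s=0$, the Dirichlet problem with data in $L^2(\partial\Omega)$ is solvable for real symmetric $t$-independent coefficients \cite{JerK81}. Solvability in some $L^p$ is known for real $t$-independent coefficients \cite{HofKMP15} and under Carleson conditions \cite{FefKP91,KenP01}. In a fixed domain some such hypothesis is necessary, because elliptic measure may be singular even for continuous coefficients \cite{CafFK81,ModM80}.

\subsection{The main results}

We show that if the boundary may be moved slightly, then no hypothesis beyond \eqref{eqn:elliptic} is needed.

Let $\sigma=\HH^n|_{\partial\Omega}$ and let $v_n$ be the volume of the unit ball of~$\R^n$. A bounded connected open set $\Omega$ is \emph{$\eps$-flat} if there is an $R_0>0$ such that, for each $x\in\partial\Omega$ and $r\leq R_0$, some unit vector $\nu$ satisfies
\begin{equation}\label{eqn:flat}
\{Y\in B(x,r):(Y-x)\cdot\nu>\eps r\}\subset\Omega\cap B(x,r)\subset\{Y:(Y-x)\cdot\nu>-\eps r\}.
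\end{equation}
It is \emph{$\eps$-chord-arc} if in addition $\sigma(B(x,r))\leq(1+\eps)v_nr^n$ for all $x\in\partial\Omega$ and all $r$ below a fixed scale. For small $\eps$ such a domain is nontangentially accessible \cite{KenT97} and has Ahlfors regular boundary.

\begin{thm}\label{thm:main}
Let $A$ satisfy \eqref{eqn:elliptic}, let $\Omega_0$ be a bounded connected open set with smooth boundary, and let $\eps>0$. Let $\mathcal K$ be a compact subset of the region \eqref{eqn:region} in the $(s,1/p)$-plane. In the real scalar case, $\mathcal K$ may be any compact subset of the union of the regions \eqref{eqn:region} and~\eqref{eqn:region:scalar}.

Then there is a homeomorphism $\Psi$ of $\R^d$ with $|\Psi(X)-X|\leq\eps$ such that $\Omega=\Psi(\Omega_0)$ has the following properties.
\begin{enumerate}
\item $\Omega$ is $\eps$-chord-arc, and $\partial\Omega$ lies in a smooth closed hypersurface except for a set of measure at most~$\eps$.
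\item The Dirichlet and Neumann problems for $L$ in $\Omega$ are well posed at every point of~$\mathcal K$.
\end{enumerate}
\end{thm}

By the Neumann series argument of \cite{Bar16}, the same domain then serves for all coefficients close to $A$ in $L^\infty$, self-adjoint or not.

In the real scalar case we reach the endpoint, with the exponent of \cite{JerK81}.

\begin{thm}\label{thm:L2}
In the real scalar case, the domain in Theorem~\ref{thm:main} may be chosen so that the elliptic measure $\omega$ of $L$ in $\Omega$, with a fixed pole, is absolutely continuous and satisfies
\begin{equation}\label{eqn:RH}
\biggl(\fint_{B(x,r)}\Bigl(\frac{d\omega}{d\sigma}\Bigr)^2d\sigma\biggr)^{1/2}\leq C\fint_{B(x,r)}\frac{d\omega}{d\sigma}\,d\sigma
\qquad\text{for all }x\in\partial\Omega,\ r>0.
\end{equation}
Thus the Dirichlet problem with data in $L^2(\partial\Omega)$ is solvable, with nontangential maximal estimates.
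\end{thm}

No translation or smooth deformation of $\Omega_0$ can achieve this in general. Indeed, chord-arc domains cannot be replaced by Lipschitz domains.

\begin{thm}\label{thm:Lipschitz}
Let $d\geq3$ and $\eps>0$. There is a real symmetric measurable matrix $A$ on $\R^d$ with $|A-I|\leq\eps$ such that, in every bounded Lipschitz domain, the elliptic measure of $\Div A\nabla$ fails to be $A_\infty$ with respect to surface measure. So the $L^p$ Dirichlet problem is not solvable in any such domain for any $p<\infty$.
\end{thm}

Our proofs use self-adjointness in an essential way, and the domain depends on~$\mathcal K$. We do not treat the regularity and Neumann problems with $L^2$ data, and we do not know whether Theorem~\ref{thm:Lipschitz} holds in the plane.

\subsection{Remarks on the method and on related work}

The closest result in spirit is that of David and Mayboroda \cite{DavM21}, who start from a bad set and construct an operator with good elliptic measure. We start from the operator. One-phase free boundary problems with measurable coefficients \cite{dosT16} also produce domains adapted to a given scalar operator, but do not prescribe their shape or make them chord-arc.

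Two mechanisms replace the Rellich identity. The first is that energy is monotone in the domain, so that the boundary term in Hadamard's variational formula is integrable over a nested family of domains. See \cite{HedN14} for this use of the formula for the Laplacian, and \cite{Sav98} for the related method of translations. The second is that every operator homogenizes to a constant one at most locations and scales. For this we use the subadditive cell energies of \cite{DalM86,ArmS16}, the oscillating test functions of \cite{MurT97}, and compactness as in \cite{AveL87}.

Each mechanism gives information only about most positions of the boundary, whereas well posedness requires estimates in every boundary ball. We therefore move the boundary by a stopping time construction. Each time too many bad scales have accumulated, we translate a piece of the boundary so that the first mechanism repays the loss. The proof of Theorem~\ref{thm:Lipschitz} borrows from the study of differentiability of Lipschitz functions inside null sets \cite{Fit84,Pre90}.

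\subsection{Outline}

Section~\ref{sec:dfn} contains definitions and local estimates. The two mechanisms are developed in Sections~\ref{sec:translate} and~\ref{sec:homogenize}. We construct the domain in Section~\ref{sec:construct}, and prove Theorems~\ref{thm:main}, \ref{thm:L2} and~\ref{thm:Lipschitz} in Sections~\ref{sec:posed}, \ref{sec:L2} and~\ref{sec:Lipschitz}.

\section{Definitions and local estimates}\label{sec:dfn}

Unless we say otherwise, $C$ and $c$ depend only on $d$, $m$, $N$, $\lambda$ and~$\Lambda$. We write $\|F\|_E=\|F\|_{L^2(E)}$ and $|\xi|_A^2=\langle A\xi,\xi\rangle$.

Let $U$ and $D$ be open sets. Let $V(U,D)$ be the closure in $L^2(\R^d)$ of the arrays $\1_U\nabla^m\varphi$, where $\varphi\in C_0^\infty(U\cap D)$ in the Dirichlet case and $\varphi\in C_0^\infty(D)$ in the Neumann case. For $F\in L^2$, let $T_{U,D}F$ be the element of $V(U,D)$ such that $AT_{U,D}F-F$ is orthogonal to $V(U,D)$. The operator $T_{U,D}$ is self-adjoint on $L^2$ and has norm at most $1/\lambda$.

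Now let $\Omega$ be $\eps_0$-flat, where $\eps_0=\eps_0(d)$ is small. The balls in this section have radius at most $R_0/C$. A \emph{local solution} in $D$ is a function $u$ that lies in $W^{m,2}(\Omega\cap D')$ for each $D'\Subset D$ and satisfies $\int_\Omega\langle A\nabla^mu,\nabla^m\varphi\rangle=0$ for all test functions supported in~$D$. In the Dirichlet case we also require $\chi u\in W^{m,2}_0(\Omega)$ for each $\chi\in C_0^\infty(D)$. In both cases $\1_\Omega\nabla^m(\chi u)\in V(\Omega,D)$; in the Neumann case this follows from the extension theorem of \cite{Jon81}.

If $x\in\partial\Omega$, there is a John domain $U$, with uniform constants, such that $\Omega\cap B(x,r)\subset U\subset\Omega\cap B(x,Cr)$; see \cite[Theorem~3.11]{JerK82}. By \cite{Hur94}, $U$ supports the Sobolev--Poincar\'e inequality and the improved Poincar\'e inequality
\begin{equation}\label{eqn:improved}
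\inf_c\|v-c\|_U\leq C\|\dist(\,\cdot\,,\partial U)\nabla v\|_U.
\end{equation}
Let $E$ be a ball or annulus centered at $x$, with radii in $[r,2r]$ and width at least $r/10$, and let $E'$ be its $r/20$-neighborhood. Chaining small John domains and interior balls gives a polynomial $P$ of degree less than $m$ such that
\begin{equation}\label{eqn:poincare}
\sum_{k<m}r^{k-m}\|\nabla^k(u-P)\|_{\Omega\cap E}\leq C\|\nabla^mu\|_{\Omega\cap E'}.
\end{equation}
The same holds, suitably scaled, with an $L^q$ norm on the left for some $q>2$. Under the Dirichlet condition we always take $P=0$. Testing with $\chi^{2m}(u-P)$ gives the Caccioppoli inequality
\begin{equation}\label{eqn:caccioppoli}
\|\nabla^mu\|_{\Omega\cap B(x,r)}\leq Cr^{-1}\|\nabla^{m-1}u-c\|_{\Omega\cap B(x,2r)}
\end{equation}
for local solutions in $B(x,2r)$. Here $c=0$ in the Dirichlet case, while $c$ is arbitrary in the Neumann case and in interior balls.

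Let $\phi_\kappa$ be a standard even mollifier supported in $B(0,\kappa)$.

\begin{lem}\label{lem:smooth}
Let $w$ be a local solution in $B(Y,R)$ and let $G=\1_\Omega\nabla^mw$. If $M\geq1$ is an integer and $0<\kappa\leq R/2$, then
\[
\|G\|_{B(Y,R/4)}\leq C_M(\kappa/R)^M\|G\|_{B(Y,R)}+C_M\|\phi_\kappa*G\|_{B(Y,R/2)}.
\]
\end{lem}

\begin{proof}
Let $B$ be a ball of radius $\rho\geq\kappa$ with $CB\subset B(Y,R)$, which is either centered on $\partial\Omega$ or satisfies $CB\subset\Omega$. We claim that
\[
\|G\|_B\leq C(\kappa/\rho)\|G\|_{CB}+C\|\phi_\kappa*G\|_{CB}.
\]
Let $v=\nabla^{m-1}w$. In the interior and Dirichlet cases, extend $v$ by zero. Then $\|v-\phi_\kappa*v\|_{2B}\leq C\kappa\|G\|_{CB}$, and the claim follows from \eqref{eqn:caccioppoli} and the Poincar\'e inequality for $\phi_\kappa*v$. (In the Dirichlet case $\phi_\kappa*v$ vanishes on a fixed portion of~$4B$.)

In the Neumann case let $\zeta=0$ where $\delta\leq\kappa$ and $\zeta=1$ where $\delta\geq2\kappa$, with $0\le\zeta\le1$ and $|\nabla\zeta|\leq1/\kappa$. Let $\tilde v=v+\zeta(\phi_\kappa*v-v)$. In $\Omega\cap CB$ we have
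\[
|v-\tilde v|+\delta|\nabla\tilde v|\leq C\kappa|G|+C\rho|\phi_\kappa*G|+3\,\1_{\{\delta>\kappa\}}|\phi_\kappa*v-v|.
\]
The claim follows from \eqref{eqn:caccioppoli} and from \eqref{eqn:improved} applied to~$\tilde v$.

The lemma is trivial if $\kappa\geq cR/M$. Otherwise, sum the claim over a cover by balls of radius comparable to $cR/M$, and iterate $M$ times on concentric balls between $B(Y,R/4)$ and $B(Y,R/2)$.
\end{proof}

\section{Estimates on average over translations}\label{sec:translate}

For a $1$-Lipschitz function $\psi$ on $\R^n$ let $U_\psi=\{(x',t):t>\psi(x')\}$.

\subsection{Energy in a boundary strip}

\begin{lem}\label{lem:strip}
Let $\eta,\tau,r_0\in(0,1)$ and let $D=B(0,10)$. To each $\psi$ we may assign a number $\mathcal Y(\psi)\geq0$, with $\int_\R\mathcal Y(\psi+h)\,dh\leq1$, so that the following is true.

Suppose that $\Omega$ is $\eps_0$-flat at scales up to a large constant $C$, and that $U_{\psi+\tau}\cap D\subset\Omega\cap D\subset U_\psi$. Let $x\in\partial\Omega$ and $r\geq r_0$, with $B(x,3r)\subset D$. Then every local solution $u$ in $B(x,2r)$, for either boundary condition, satisfies
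\[
\int_{\Omega\cap B(x,3r/2)\setminus U_{\psi+\tau}}|\nabla^mu|^2\leq C(\eta,r_0)\,(1+\mathcal Y(\psi))\,\tau^{1-\eta/2}\int_{\Omega\cap B(x,2r)}|\nabla^mu|^2.
\]
\end{lem}

Notice that one number $\mathcal Y(\psi)$ controls all solutions in all the intermediate domains~$\Omega$.

\begin{proof}
We may treat the two boundary conditions separately and average the resulting numbers. Let $T=T_{\Omega,D}$ and $S=\Omega\cap D\setminus U_{\psi+\tau}$. For a bounded array $F$ let
\[
e_F(U)=\int|T_{U,D}F|_A^2\quad\text{or}\quad e_F(U)=\min_{G\in V(U,D)}\int_{U\cap D}|G-A^{-1}F|_A^2
\]
in the Dirichlet and Neumann cases, respectively. Then $0\leq e_F\leq C\|F\|_\infty^2$, and $e_F$ is nondecreasing in~$U$.

In the Dirichlet case the spaces $V(U,D)$ are nested, and so
\[
e_F(\Omega)-e_F(U_{\psi+\tau})=\int|TF-T_{U_{\psi+\tau},D}F|_A^2\geq\int_S|TF|_A^2.
\]
In the Neumann case we restrict the minimizer $TF$ to $U_{\psi+\tau}$ and find that
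\[
e_F(\Omega)-e_F(U_{\psi+\tau})\geq\int_S|TF-A^{-1}F|_A^2.
\]
Because $|S|\leq C\tau$, in both cases
\begin{equation}\label{eqn:hadamard}
\|TF\|_S^2\leq C\bigl(e_F(U_\psi)-e_F(U_{\psi+\tau})\bigr)+C\tau\|F\|_\infty^2.
\end{equation}
By monotonicity, $\int_\R\bigl(e_F(U_{\psi+h})-e_F(U_{\psi+h+\tau})\bigr)dh\leq C\tau\|F\|_\infty^2$.

Let $\kappa=\tau^{\eta/(4d)}$. We may assume that $\kappa\leq r_0/20$, as otherwise there is nothing to prove. Let $F_{Y,\xi}=\phi_\kappa(\,\cdot-Y)\xi$, where $\xi$ runs over an orthonormal basis of arrays, and define
\[
\mathcal Y(\psi)=c\,\tau^{-1}\kappa^{2d}\sum_\xi\int_D\bigl(e_{F_{Y,\xi}}(U_\psi)-e_{F_{Y,\xi}}(U_{\psi+\tau})\bigr)\,dY.
\]
For small $c$ this has the required integral.

Let $H$ be supported in $S\cap B(x,3r/2)$ with $\|H\|_{L^2}=1$, and let $G=TH$. As $T$ is self-adjoint, the components of $\phi_\kappa*G(Y)$ are the numbers $\int\langle H,TF_{Y,\xi}\rangle$. By \eqref{eqn:hadamard},
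\[
\|\phi_\kappa*G\|_D^2\leq C\tau\kappa^{-2d}(1+\mathcal Y(\psi))=C\tau^{1-\eta/2}(1+\mathcal Y(\psi)).
\]
By \eqref{eqn:poincare}, $G=\1_\Omega\nabla^mw$ in $B(x,2r)$ for some $w$, and $w$ is a local solution where $3r/2<|X-x|<2r$. Let $E=\{1.7r<|X-x|<1.8r\}$. Cover $E'$ by balls of radius $r/40$ and apply Lemma~\ref{lem:smooth} with $M\geq2d/\eta$. Because $\kappa^{2M}\leq\tau$, we obtain
\begin{equation}\label{eqn:annulus}
\|G\|_{E'}^2\leq C(\eta,r_0)\,\tau^{1-\eta/2}(1+\mathcal Y(\psi)).
\end{equation}

Subtract from $u$ and $w$ the polynomials given by \eqref{eqn:poincare} for~$E$. Let $\chi\in C_0^\infty(B(x,1.8r))$ equal $1$ on $B(x,1.7r)$. The equations for $w$ and $u$ give
\[
\int_\Omega\langle H,\nabla^mu\rangle=\int_\Omega\langle A\nabla^mw,\nabla^m(\chi u)\rangle-\int_\Omega\langle A\nabla^m(\chi w),\nabla^mu\rangle.
\]
The terms in which $\chi$ is not differentiated cancel. By \eqref{eqn:poincare} the others are at most $C\|G\|_{E'}\|\nabla^mu\|_{\Omega\cap E'}$. We conclude by using \eqref{eqn:annulus} and taking the supremum over~$H$.
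\end{proof}

\subsection{The density of elliptic measure}

In the real scalar case we will use the standard estimates for positive solutions in nontangentially accessible domains: boundary H\"older continuity, the Carleson estimate, the comparison principle, doubling, change of pole, and the comparability of elliptic measure with the Green function. See \cite{CafFMS81}, \cite[Section~1.3]{Ken94} and \cite{DavFM20}.

Let $\omega_\psi$ be the elliptic measure of $U_\psi$ with pole $(0,100d)$, projected to~$\R^n$. Let $\Delta(x',r)$ denote a ball of~$\R^n$, and let $\Theta_\psi(x',r)=r^{-n}\omega_\psi(\Delta(x',r))$.

\begin{lem}\label{lem:density}
There are $q>2$ and $a>0$, depending only on $d$, $\lambda$ and $\Lambda$, such that
\[
\mathcal Z(\psi)=\int_{\Delta(0,2)}\Bigl(\sup_{r\leq1}\Theta_\psi(x',r)^q+\sup_{r\leq1}\Theta_\psi(x',r)^{-a}\Bigr)dx'
\]
satisfies $\int_0^1\mathcal Z(\psi+h)\,dh\leq C$ whenever $|\psi(0)|\leq1$.
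\end{lem}

\begin{proof}
Write $\omega_h=\omega_{\psi+h}$. For $z=(x',h)\in Q_0=(-4,4)^d$ and $r\leq8$, write $\Theta(z,r)=\Theta_{\psi+h}(x',r)$.

We first show that
\begin{equation}\label{eqn:stable}
\Theta(\tilde z,r)\approx\Theta(z,r)\quad\text{if }|z-\tilde z|\leq r.
\end{equation}
By doubling we need only compare heights $h<\tilde h\leq h+r$ at the same~$x'$. Let $\Delta_R=\Delta(x',R)$. We have $\omega_h(\Delta_R)=\int\omega_h^Y(\Delta_R)\,d\omega_{\tilde h}(Y)$, where $Y\in\partial U_{\psi+\tilde h}$. Together with doubling, this shows that $\omega_{\tilde h}(\Delta_R)\leq C\omega_h(\Delta_R)$ for $R\geq r$.

For the reverse bound, let $4r\leq R\leq1$, and let $Y$ project outside~$\Delta_R$. By the Carleson estimate, the maximum principle, H\"older continuity and change of pole,
\[
\omega_h^Y(\Delta_r)\leq C(r/R)^\alpha\,\omega_h(\Delta_r)/\omega_h(\Delta_R)
\]
for some $\alpha>0$. Summing over dyadic annuli outside $\Delta_{Mr}$, for $Mr\leq1$, gives
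\[
\omega_h(\Delta_r)\leq\omega_{\tilde h}(\Delta_{Mr})+CM^{-\alpha}\omega_h(\Delta_r).
\]
We fix $M$ large, absorb the last term, and use doubling. If $Mr>1$, both sides of \eqref{eqn:stable} are comparable to~$1$. This proves \eqref{eqn:stable}.

Next let $Q\subset Q_0$ be a cube with center $z_0$ and side $r$, and let $t\leq r$. We claim that
\begin{equation}\label{eqn:RH:bulk}
\fint_Q\Theta(z,t)\,dz\approx\Theta(z_0,r),\qquad\fint_Q\Theta(z,t)^2\,dz\leq C\,\Theta(z_0,r)^2.
\end{equation}
The first relation follows from Fubini's theorem in $x'$, doubling and \eqref{eqn:stable}. For the second, rescale so that $r=1$. Let $u_h$ be the Green potential in $U_{\psi+h}$ of the characteristic function of a fixed unit ball, placed at a large fixed height above the part of the graph under consideration. Its energy $e(h)$ is bounded and nonincreasing in~$h$. By the comparison principle and \eqref{eqn:stable},
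\[
\Theta(z,t)/\Theta(z_0,r)\approx t^{-1}u_h(x',\psi(x')+h+t).
\]
By Harnack's inequality and the Poincar\'e inequality on vertical segments, the integral in $x'$ of the square of this quantity is at most
\[
\frac Ct\int_{U_{\psi+h}\setminus U_{\psi+h+2t}}|\nabla u_h|^2\leq\frac Ct\bigl(e(h)-e(h+2t)\bigr).
\]
The last step is the orthogonality argument used for \eqref{eqn:hadamard}. Integrating in $h$ proves the claim.

By \eqref{eqn:stable} and \eqref{eqn:RH:bulk}, the weight $w=\Theta(\,\cdot\,,t)$ satisfies a reverse H\"older inequality with exponent $2$ on all cubes in $Q_0$, uniformly in $t$, and $\fint_{Q_0}w\approx1$. By Gehring's lemma and the theory of $A_\infty$ weights, $\int_{Q_0}(w^q+w^{-a})\leq C$ for some $q>2$ and $a>0$. Let $\mathcal M$ be the maximal operator on~$Q_0$. If $z\in\Delta(0,2)\times[0,1]$ and $t\leq r\leq1$, then \eqref{eqn:RH:bulk} and Jensen's inequality give
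\[
\Theta(z,r)\leq C\mathcal Mw(z),\qquad\Theta(z,r)^{-a}\leq C\bigl(\mathcal M(w^{-a/2})(z)\bigr)^2.
\]
We apply the maximal theorem and let $t\to0$.
\end{proof}

\section{Homogenization at most scales}\label{sec:homogenize}

For a cube $Q$ define a Hermitian matrix $a(Q)$, with $\lambda\leq a(Q)\leq\Lambda$, by
\begin{equation}\label{eqn:cell}
\langle a(Q)\xi,\xi\rangle=\min_{\varphi\in W^{m,2}_0(Q)}\fint_Q|\xi+\nabla^m\varphi|_A^2.
\end{equation}
Divide $Q$ into $2^{kd}$ equal cubes~$Q'$. We call $Q$ \emph{$k$-good} if the average of $|a(Q')-a(Q)|^2$ over these cubes is at most $k^{-2}$. We call $(Y,r)$ \emph{$k$-regular} if $B(Y,2000r)$ lies in a $k$-good cube of side at most $10^5r$. For $0<\theta\leq1/100$ let
\[
\mathcal N(Y,\rho)=\#\{l\in\mathbb Z:\theta^l\leq\rho,\ (Y,\theta^l)\text{ is not $k$-regular}\}.
\]

\begin{lem}\label{lem:packing}
If $B$ is a ball of radius $\rho$, then $\fint_{10B}\mathcal N(Y,2\rho)\,dY\leq Ck^4$.
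\end{lem}

\begin{proof}
Let $R$ be a cube, and for $l\geq0$ let $a_l$ be the function equal to $a(Q)$ on each dyadic subcube $Q$ of $R$ of generation~$l$. Minimizers in \eqref{eqn:cell} may be patched together, so $a(Q)$ is at most the average of $a$ over the children of~$Q$. Thus $f_l=\langle a_l\xi,\xi\rangle$ is a nonnegative submartingale, and
\[
\int_R(f_{l+1}-f_l)^2\leq\int_Rf_{l+1}^2-\int_Rf_l^2.
\]
By polarization, $\sum_l\int_R|a_{l+k}-a_l|^2\leq Ck^2|R|$. Therefore the volumes of the dyadic subcubes of $R$ that are not $k$-good add up to at most $Ck^4|R|$.

There are $3^d$ shifted dyadic grids such that each ball $B(Y,2000r)$ lies in a cube of side at most $10^5r$ from one of them. Summing over these grids proves the lemma.
\end{proof}

\begin{lem}\label{lem:short}
There is a constant $C_0$ with the following property. For each $\theta\in(0,1/100]$ there are $k$ and $\eps_1\in(0,\eps_0]$ such that, if $\Omega$ is $\eps_1$-flat, $x\in\partial\Omega$, $r\leq R_0/C$, and $B(x,2r)$ lies in a $k$-good cube of side at most $10^5r$, then every local solution in $B(x,2r)$ satisfies
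\[
\int_{\Omega\cap B(x,3r/2)\cap\{\delta<2\theta r\}}|\nabla^mu|^2\leq C_0\theta\int_{\Omega\cap B(x,2r)}|\nabla^mu|^2.
\]
\end{lem}

\begin{proof}
Take $x=0$ and $r=1$, and write $B_\rho=B(0,\rho)$. Suppose that the conclusion fails for some~$\theta$. We then have coefficients $A_k$, $k$-good cubes $Q_k\supset B_2$ of bounded side, $(1/k)$-flat domains $\Omega_k$, and solutions $u_k$ with $\|\nabla^mu_k\|_{\Omega_k\cap B_2}=1$ that violate the estimate. Subtract the polynomials of \eqref{eqn:poincare} for $E=B_{1.9}$.

After passing to a subsequence, $\Omega_k$ converges in $B_2$ to a half-space $\Pi$, and $a(Q_k)\to\bar a$. In $L^2(B_{1.9})$ we may assume that
\[
\1_{\Omega_k}\nabla^mu_k\rightharpoonup\1_\Pi\nabla^mu,\qquad\1_{\Omega_k}A_k\nabla^mu_k\rightharpoonup J,\qquad\1_{\Omega_k}\nabla^ju_k\to\1_\Pi\nabla^ju\quad(j<m).
\]
The strong convergence follows from Rellich's theorem in the interior and the $L^q$ form of \eqref{eqn:poincare}.

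We identify~$J$. Fix $\xi$, let $G_k=\xi+\nabla^m\varphi_k$ be the minimizer in \eqref{eqn:cell} for $Q_k$, and let $\widetilde G_k$ be obtained by patching the minimizers of the $2^{kd}$ subcubes~$Q'$. Since $\widetilde G_k$ is a competitor in $Q_k$ and $Q_k$ is $k$-good,
\[
\fint_{Q_k}|\widetilde G_k-G_k|_{A_k}^2=\fint_{Q_k}|\widetilde G_k|_{A_k}^2-\fint_{Q_k}|G_k|_{A_k}^2\leq|\xi|^2/k.
\]
The means of $\widetilde G_k$ and $A_k\widetilde G_k$ over $Q'$ are $\xi$ and $a(Q')\xi$. Hence $G_k\rightharpoonup\xi$ and $A_kG_k\rightharpoonup\bar a\xi$ in $L^2(B_2)$.

Both $G_k$ and $\nabla^mu_k$ are $m$th gradients of solutions in $\Omega_k\cap B_2$. We apply the div-curl lemma, that is, we test each equation with a cutoff times the other solution. The two sides of the identity $\langle A_k\nabla^mu_k,G_k\rangle=\langle\nabla^mu_k,A_kG_k\rangle$ then converge as distributions in $\Pi\cap B_{1.9}$ to $\langle J,\xi\rangle$ and $\langle\nabla^mu,\bar a\xi\rangle$. So $J=\1_\Pi\bar a\nabla^mu$.

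It follows that $u$ is a local solution in $B_{1.9}$, for the domain $\Pi$ and the constant coefficients $\bar a$, with the same boundary condition. By boundary regularity for coercive problems with constant coefficients \cite{Agm65}, $|\nabla^mu|\leq C$ in $\Pi\cap B_{1.8}$.

Let $\chi\in C_0^\infty(B_{1.8})$. Test the equations with $\chi u_k$ and $\chi u$. By strong convergence of the lower order derivatives,
\[
\int_{\Omega_k}\chi|\nabla^mu_k|_{A_k}^2\to\int_\Pi\chi|\nabla^mu|_{\bar a}^2.
\]
Choose $0\leq\chi\leq1$ supported within $4\theta$ of $\partial\Pi$ and equal to $1$ on the part of $B_{3/2}$ within $3\theta$ of~$\partial\Pi$. The limit is at most $C\theta$, which is a contradiction if $C_0$ is large.
\end{proof}

\section{Construction of the domain}\label{sec:construct}

It suffices to prove Theorem~\ref{thm:main} for small $\eps$, and with $C\eps$ in place of $\eps$ in the conclusions. We choose parameters in the order
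\[
\eta,\quad\theta,\quad k,\quad\eps,\quad\gamma,\quad n_0,\quad K.
\]
The small number $\eta$ depends on~$\mathcal K$. We take $\theta\leq1/100$ with $C_0C_1\theta^\eta\leq1$, where $C_1\ge1$ is the dimensional constant in \eqref{eqn:step} below. Lemma~\ref{lem:short} provides $k$ and $\eps_1$, and we require $C\eps\leq\eps_1$. The number $\gamma\leq\eps$ is fixed in Section~\ref{sec:L2}, the large number $n_0$ in \eqref{eqn:bad}, and the large integer $K$ in~\eqref{eqn:K}. Let $\tau=\theta^{K-3}$.

We will choose translations by the method of conditional expectations.

\begin{lem}\label{lem:select}
Let $h_1,h_2,\dots$ be independent random variables, and let $W_1,W_2,\dots$ be nonnegative functions of them with $\mathbb EW_i\leq1$. Suppose that each function depends on at most $M$ variables and that each variable occurs in at most $M$ functions. Then the variables can be given values so that $W_i\leq(2M)^M$ for all~$i$.
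\end{lem}

\begin{proof}
Fix the variables one at a time. By Chebyshev's inequality, the next one can be chosen so that none of the at most $M$ conditional expectations it affects increases by more than a factor of~$2M$. Each $W_i$ is affected at most $M$ times.
\end{proof}

\subsection{The inductive step}

We construct bi-Lipschitz images $\Omega_0\supset\Omega_1\supset\cdots$ of $\Omega_0$, with boundaries $\Gamma_j$, and $10^{-3}$-Lipschitz functions $\rho_j:\R^d\to[0,\infty)$. They will have the following property.
\begin{itemize}
\item[(P$_j$)] If $x\in\Gamma_{j-1}$ and $\rho=\rho_j(x)>0$, then in $B(x,100\rho)$ the domain $\Omega_{j-1}$ is the region above a smooth graph over the tangent plane at $x$, with second derivatives at most $\eps/\rho$.
\end{itemize}
Let $\rho_1\leq1$ be a constant so small that (P$_1$) holds and $\Omega_0$ is $\eps$-flat at scales up to $\rho_1/\eps$.

Suppose that $\Omega_{j-1}$ and $\rho_j$ are given. Choose a maximal family of points $x_i\in\Gamma_{j-1}$ with $r_i=\rho_j(x_i)>0$ such that the balls $B(x_i,r_i/10)$ are disjoint. We call $B_i=B(x_i,r_i)$ a ball of \emph{generation~$j$}. The balls $\frac14B_i$ cover $\Gamma_{j-1}\cap\{\rho_j>0\}$. On $100B_i$ we have $0.9r_i\leq\rho_j\leq1.1r_i$, so each ball $100B_i$ meets at most $C$ others.

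Let $\nu_i$ be the inner unit normal at~$x_i$. Let $\chi_i$ be a rescaled copy of a fixed nonnegative bump function, equal to $1$ on $20B_i$ and supported in $30B_i$. For heights $h_i\in[0,\eps]$ define
\[
\Phi_j(X)=X+\sum_ih_ir_i\chi_i(X)\nu_i,\qquad\Omega_j=\Phi_j(\Omega_{j-1}).
\]
The map $\Phi_j-\mathrm{id}$ is $C\eps$-Lipschitz, is bounded by $C\eps\rho_j$, and has second derivatives at most $C\eps/\rho_j$ where $\rho_j>0$. In particular $\Phi_j$ is a bi-Lipschitz homeomorphism of~$\R^d$. Normals belonging to neighboring balls differ by at most $C\eps$, and so $\Omega_j\subset\Omega_{j-1}$.

Use coordinates in which $B_i$ is the unit ball and $\nu_i$ is vertical. In $90B_i$, the domain $\Omega_j$ is the region above the graph of a function $\psi_i$ with $C^2$ norm at most $C\eps$. Restrict $\psi_i$ to $|x'|\leq10$, and extend it to $\R^n$ so that it is constant on rays outside that ball. Then $U_{\psi_i}\cap10B_i=\Omega_j\cap10B_i$. Because $\chi_i=1$ on $20B_i$, we have
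\[
\psi_i=\psi_i^0+h_i,
\]
where $\psi_i^0$ does not depend on $h_i$ and depends on at most $C$ other heights.

In these coordinates let $\mathcal Y_i=\mathcal Y(\psi_i)$. In the real scalar case let $\mathcal Z_i=\mathcal Z(\psi_i)$, and otherwise let $\mathcal Z_i=0$. In the original coordinates let
\[
\mathcal X_i=r_i^{-n}\int_{\Gamma_j\cap2B_i}\mathcal N(y,2r_i)\,d\HH^n(y).
\]
Take the heights to be independent and uniform in $[0,\eps]$, and integrate first in~$h_i$. By Lemmas~\ref{lem:strip}, \ref{lem:density} and~\ref{lem:packing}, $\mathbb E(\mathcal Y_i+\mathcal Z_i+k^{-4}\mathcal X_i)\leq C/\eps$. By Lemma~\ref{lem:select} we may fix the heights so that
\begin{equation}\label{eqn:selected}
\mathcal Y_i+\mathcal Z_i+k^{-4}\mathcal X_i\leq C/\eps\quad\text{for every }i.
\end{equation}

In the real scalar case, for $y\in2B_i$, write $\Theta^i(y,t)=\Theta_{\psi_i}(y',t/r_i)$, where $y'$ is the horizontal coordinate of $y$ in the system attached to~$B_i$. Let $F_j$ consist of the points $y\in\Gamma_j$ with $\rho_j(y)=0$, together with those $y\in\Gamma_j$ for which $\mathcal N(y,\rho_j(y))\leq n_0$ and, in the real scalar case,
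\begin{equation}\label{eqn:good}
1/n_0\leq\Theta^i(y,t)\leq n_0\quad\text{whenever $y\in2B_i$ and $t\leq r_i$.}
\end{equation}
By \eqref{eqn:selected} and Chebyshev's inequality, we may choose $n_0$, depending on $k$, $\eps$ and $\gamma$ but not on $K$, so that
\begin{equation}\label{eqn:bad}
\HH^n(2B_i\cap\Gamma_j\setminus F_j)\leq\gamma r_i^n.
\end{equation}
Finally, let
\[
\rho_{j+1}=\min\bigl(\theta^K\rho_j,\ 10^{-3}\dist(\,\cdot\,,F_j)\bigr).
\]
The curvature of $\Gamma_j$ in $B_i$ is at most $C\eps/r_i$, so (P$_{j+1}$) holds when $K$ is large.

We call the balls $B_{i'}$ of generation $j+1$ that meet $B_i$ its \emph{children}. For each child, $B_{i'}\cap\Gamma_j\subset2B_i\setminus F_j$. So \eqref{eqn:bad} implies that
\begin{equation}\label{eqn:children}
\sum_{\text{children of }B_i}r_{i'}^n\leq C\gamma r_i^n.
\end{equation}

\subsection{The limit domain}

Because $\rho_{j+1}\leq\theta^K\rho_j$, the maps $\Phi_l\circ\dots\circ\Phi_{j+1}$ converge uniformly as $l\to\infty$ to a map $\Psi_j$ with $|\Psi_j(X)-X|\leq C\eps\rho_{j+1}(X)$. This map is continuous and equals the identity outside a compact set, so it is onto. It is also one-to-one: $l$ steps shrink a distance by at most the factor $(1-C\eps)^l$, while the remaining displacement is at most $\theta^{Kl}$.

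Let $\Psi=\Psi_0$, $\Omega=\Psi(\Omega_0)=\Psi_j(\Omega_j)$, and $\Gamma=\partial\Omega$. The displacement bound and the nesting of the domains give
\begin{equation}\label{eqn:sandwich}
\{X\in\Omega_j:\dist(X,\Gamma_j)>C\eps\rho_{j+1}(X)\}\subset\Omega\subset\Omega_j.
\end{equation}
Each $x\in\Gamma$ with $\rho_j(x)>0$ lies in $\frac12B_i$ for some ball $B_i$ of generation~$j$. Each $x\in\Gamma$ with $\rho_{j+1}(x)=0$ lies in $\overline{F_j}\subset\Gamma_j$.

\begin{lem}\label{lem:geometry}
$\Omega$ is $C\eps$-chord-arc, and $\sigma(\Gamma\setminus\Gamma_1)\leq C\gamma\HH^n(\Gamma_0)$.
\end{lem}

\begin{proof}
Let $x\in\Gamma$ and $r\leq\rho_1$, and choose $j$ with $\rho_{j+1}(x)<r\leq\rho_j(x)$. In $B(x,50r)$, the domain $\Omega_j$ is the region above a $C\eps$-Lipschitz graph, and $\rho_{j+1}\leq2r$. So \eqref{eqn:sandwich} gives \eqref{eqn:flat} with constant $C\eps$. For $\rho_1\leq r\leq\rho_1/(2\eps)$, flatness is inherited from~$\Omega_0$.

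If $B_i$ has generation $l$, then $\Gamma\cap B_i$ is covered by $\Gamma_l\cap B_i$ and the children of~$B_i$. We iterate this, using \eqref{eqn:children} with $C\gamma\leq1/2$. The points that lie in descendants of every generation form an $\HH^n$-null set, and we obtain $\sigma(B_i)\leq Cr_i^n$.

Now $\Gamma\cap B(x,r)$ is covered by $\Gamma_{j+1}\cap B(x,r)$ and by the children of those balls of generation $j+1$ that meet $B(x,3r)$. The first set lies in $\Phi_{j+1}(\Gamma_j\cap B(x,(1+C\eps)r))$, so its measure is at most $(1+C\eps)v_nr^n$. By \eqref{eqn:children}, the rest has measure at most $C\gamma r^n$. In the same way, $\Gamma\setminus\Gamma_1$ is covered by the balls of generation~$2$, which gives the last assertion.
\end{proof}

The surface $\Gamma_1$ is smooth, so taking $\gamma\HH^n(\Gamma_0)\leq\eps$ proves part (1) of Theorem~\ref{thm:main}.

\section{Well posedness}\label{sec:posed}

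\subsection{Decay of energy near the boundary}

\begin{thm}\label{thm:decay}
Let $\Omega$ be the domain of Section~\ref{sec:construct}. There is a constant $C$, depending on the parameters of the construction, such that
\[
\int_{\Omega\cap B(x,r)\cap\{\delta<t\}}|\nabla^mu|^2\leq C\Bigl(\frac tr\Bigr)^{1-\eta}\int_{\Omega\cap B(x,2r)}|\nabla^mu|^2
\]
whenever $x\in\Gamma$, $0<t\leq r\leq\theta\rho_1$, and $u$ is a local solution in $B(x,2r)$ for either boundary condition.
\end{thm}

\begin{proof}
By a covering argument we may assume that $r$ is a power of~$\theta$. Fix $t$, and let $\mathcal D(x,r)$ be the best constant $C$ for the ball $B(x,r)$. Trivially $\mathcal D(x,r)\leq r/t$.

Suppose that $2t\leq r'\leq r/100$, and that all local solutions in $B(x,2r)$ satisfy
\[
\int_{\Omega\cap B(x,3r/2)\cap\{\delta<2r'\}}|\nabla^mu|^2\leq\mu\int_{\Omega\cap B(x,2r)}|\nabla^mu|^2.
\]
Take a maximal $r'/2$-separated set of points $y\in\Gamma\cap B(x,r+r')$. The balls $B(y,r')$ cover $\Omega\cap B(x,r)\cap\{\delta<t\}$, and their doubles have bounded overlap. So for one of these points,
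\begin{equation}\label{eqn:step}
\mathcal D(x,r)\leq C_1\mu\,(r/r')^{1-\eta}\,\mathcal D(y,r').
\end{equation}
We call this a step from $(x,r)$ to $(y,r')$, with cost $C_1\mu(r/r')^{1-\eta}$. Steps of three kinds are available.
\begin{itemize}
\item[(a)] We may always take $r'=\theta r$ and $\mu=1$. The cost is at most $C_1/\theta$.
\item[(b)] If $B(x,2r)$ lies in a $k$-good cube of side at most $10^5r$, we may take $r'=\theta r$ and $\mu=C_0\theta$, by Lemma~\ref{lem:short}. The cost is at most~$1$.
\item[(c)] If $\theta^3\rho_j(x)\leq r\leq\theta\rho_j(x)$, we may take $r'=\tau r$. The cost is at most $C_2\tau^{\eta/2}$, where $C_2$ depends on $\eta$, $\theta$ and $\eps$ but not on~$K$.
\end{itemize}
To justify (c), choose a ball $B_i$ of generation $j$ with $x\in\frac12B_i$, and use the coordinates attached to it. Since $\rho_{j+1}\leq\theta^3\tau\rho_j$, the inclusions \eqref{eqn:sandwich} show that $U_{\psi_i+\tau/2}\cap10B_i\subset\Omega\cap10B_i\subset U_{\psi_i}$. Also $2r'\leq\tau r_i/10$, so the points of $\Omega\cap B(x,3r/2)$ with $\delta<2r'$ lie outside $U_{\psi_i+\tau}$. Lemma~\ref{lem:strip} and \eqref{eqn:selected} now give $\mu=C(\eta,\theta,\eps)\tau^{1-\eta/2}$.

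We fix $K\geq6$ so large that
\begin{equation}\label{eqn:K}
(C_1/\theta)^{n_0+5}\,C_2\,\theta^{(K-3)\eta/2}\leq1.
\end{equation}

Define the \emph{level} of $(x,r)$ to be the least $j\geq1$ with $r\geq\theta^3\rho_j(x)$. At level $j$ we take a step (c) if $r\leq\theta\rho_j(x)$. Otherwise we take a \emph{short} step, of kind (b) if possible and of kind (a) if not. We stop once $r\leq2\theta^{-K}t$, at which point $\mathcal D\leq2\theta^{-K}$. We must bound the product of the costs.

Because the functions $\rho_j$ are $10^{-3}$-Lipschitz, a short step preserves the level. A step (c) at level $j$ ends at a radius in $[\theta^K\rho_j(x),\theta^{K-2}\rho_j(x)]$, and hence at level $j+1$. There are no short steps at level~$1$.

Consider a maximal run of consecutive short steps, at level $j+1$ say. Each pair $(x,r)$ at which one of these steps begins satisfies
\[
\theta\rho_{j+1}(x)<r<\theta^3\rho_j(x).
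\]
Let $(x_*,r_*)$ be the last such pair. Then $|x-x_*|\leq2r$ for all of them. At most $K$ of the pairs have $r>\theta^{K+1}\rho_j(x_*)$, and at most $4$ do if the run follows a step~(c).

Suppose that there are further pairs. Then $\rho_{j+1}(x_*)<r_*/\theta\leq\theta^K\rho_j(x_*)$. By the definition of $\rho_{j+1}$, there is a $y\in F_j$ with $|y-x_*|<1000r_*/\theta$. We have $\rho_j(y)\geq\rho_j(x_*)/2>0$, and so $\mathcal N(y,\rho_j(y))\leq n_0$. For each pair of the run except the last, $r\leq\rho_j(y)$ and $B(x,2r)\subset B(y,2000r)$. The step from that pair is therefore of kind (b) whenever $(y,r)$ is $k$-regular.

Thus a run that follows a step (c) contains at most $n_0+5$ steps of kind~(a). By \eqref{eqn:K}, its cost times the cost of that step (c) is at most~$1$. An initial run costs at most $(C_1/\theta)^{n_0+K+1}$. The product of all the costs is therefore bounded.
\end{proof}

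\subsection{Proof of Theorem~\ref{thm:main}}

Constants may now depend on $\Omega$ and~$\mathcal K$. Let $T=T_{\Omega,\R^d}$ and $b=(1-\eta)/2$. Divide $\Omega$ into dyadic Whitney cubes $Q$, and let $L_j$ be the union of those of side $2^{-j}$. As in \cite[Section~3]{Bar16},
\[
\|H\|_{L^{p,s}_{av}}\approx\Bigl(\sum_Q\bigl(\ell(Q)^\beta\|H\|_Q\bigr)^p\Bigr)^{1/p},\qquad\beta=\frac12-s-\alpha,\quad\alpha=n\Bigl(\frac12-\frac1p\Bigr),
\]
and the dual of $L^{p,s}_{av}$ is $L^{p',1-s}_{av}$. The regions \eqref{eqn:region} and \eqref{eqn:region:scalar} are invariant under this duality, and we enlarge $\mathcal K$ so that it is invariant too.

\emph{Boundedness.} We show that $T$ is bounded on $L^{p,s}_{av}$. As $T$ is self-adjoint, we may assume that $p\geq2$.

Let $2^{-l}\leq R\leq C\diam\Omega$, and let $u$ be a local solution in the $cR$-neighborhood $E^*$ of a set $E\subset L_l$. By Theorem~\ref{thm:decay} and a covering argument,
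\begin{equation}\label{eqn:layer}
\|\nabla^mu\|_E\leq C(2^lR)^{-b}\|\nabla^mu\|_{\Omega\cap E^*}.
\end{equation}

Fix $j$ and $l$, and let $R_*=\max(2^{-j},2^{-l})$. Partition $\R^d\times\R^d$ into products $S\times S'$ of dyadic cubes of equal side $R\geq R_*$, with $\dist(S,S')\leq CR$, and with $\dist(S,S')\geq R$ if $R>R_*$. Let $E=S\cap L_l$ and $\widetilde E=S'\cap L_j$. Then
\begin{equation}\label{eqn:block}
\|\1_ET\1_{\widetilde E}\|_{L^2\to L^2}\leq C(2^lR)^{-b}(2^jR)^{-b}.
\end{equation}
Indeed, this is trivial if $R=R_*$ and $|j-l|\leq C$. In all other cases $E^*$ and $\widetilde E^*$ are disjoint, provided $c$ is small. By \eqref{eqn:layer}, the left side is at most $C(2^lR)^{-b}\|\1_{E^*}T\1_{\widetilde E}\|$, and we apply \eqref{eqn:layer} again to the adjoint $\1_{\widetilde E}T\1_{E^*}$.

Now measure arrays by the $\ell^p$ norm of the numbers $\|H\|_Q$. This norm is at most the $L^2$ norm. By Ahlfors regularity $\widetilde E$ contains at most $C(2^jR)^n$ Whitney cubes, so on $\widetilde E$ the $L^2$ norm is at most $C(2^jR)^\alpha$ times the $\ell^p$ norm. Each cube has boundedly many partners of its own size. Hence the norm of $\1_{L_l}T\1_{L_j}$ on $L^{p,s}_{av}$ is at most
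\[
C\sum_{R\geq R_*}2^{(j-l)\beta}(2^lR)^{-b}(2^jR)^{\alpha-b}=C\sum_{R\geq R_*}(2^lR)^{-(b+\beta)}(2^jR)^{-(b-\alpha-\beta)},
\]
where $R$ is dyadic. Here $b-\alpha-\beta=s-\eta/2$ and $b+\beta=1-s-\alpha-\eta/2$. In the region \eqref{eqn:region} both are positive if $\eta$ is small. The sum is then at most $C2^{-c|j-l|}$, and Young's inequality shows that $T$ is bounded.

In the real scalar case, Moser's local boundedness estimate and \eqref{eqn:caccioppoli} give, in the setting of \eqref{eqn:layer},
\[
\|\nabla u\|_Q\leq C(2^lR)^{-(n-1)/2}\|\nabla u\|_{\Omega\cap E^*}
\]
for each Whitney cube $Q\subset E$. Interpolating with \eqref{eqn:layer}, we may replace the factor $(2^lR)^{-b}$ in the $\ell^p$ bound by $(2^lR)^{-b_p}$, where $b_p=2b/p+(n-1)(1/2-1/p)$. Since $b_p+\beta=(2-\eta)/p-s$, this covers the region \eqref{eqn:region:scalar}. By compactness, one $\eta$ serves for all of~$\mathcal K$.

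\emph{Existence.} Bounded arrays $H$ with compact support in $\Omega$ are dense in $L^{p,s}_{av}$. So it suffices to show that $TH=\nabla^mu$ lies in $V^{p,s}$ for such~$H$.

For small $t$, cover $\Gamma$ by boundedly overlapping balls $B$ of radius $t$ centered on~$\Gamma$. Choose cutoffs $\chi_B\in C_0^\infty(2B)$ at scale $t$ whose sum is $1$ within distance $t/2$ of~$\Gamma$. Let $P_B$ be the polynomial of \eqref{eqn:poincare} for $2B$, and let $u_t=u-\sum_B\chi_B(u-P_B)$. Near $\Gamma$, the function $u_t$ agrees with a smooth function on $\R^d$, which is zero in the Dirichlet case. Thus $\nabla^mu_t\in V^{p,s}$. Where $\delta<t/2$ we have $|\nabla^mu_t|\leq Ct^{-d/2}\|\nabla^mu\|_{\Omega\cap CB}$ on $2B$, and elsewhere we use \eqref{eqn:poincare}. Because $s<1$, this gives
\[
\|\nabla^m(u-u_t)\|_{L^{p,s}_{av}}\leq C\|\1_{\{\delta<Ct\}}\nabla^mu\|_{L^{p,s}_{av}}+Ct^\beta\Bigl(\sum_B\|\nabla^mu\|_{\Omega\cap CB}^p\Bigr)^{1/p}.
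\]
The first term tends to zero. The function $u$ is a local solution near $\Gamma$, so Theorem~\ref{thm:decay} applies to the second. If $p\geq2$ it is $O(t^{\beta+b})$, and also $O(t^{\beta+b_p})$ in the real scalar case. If $p<2$ it is $O(t^{\beta+\alpha+b})=O(t^{1-s-\eta/2})$, by H\"older's inequality. In each case it tends to zero.

\emph{Uniqueness.} Suppose that $G\in V^{p,s}$ solves \eqref{eqn:problem} with $H=0$. If $F\in L^{p',1-s}_{av}$, then $TF\in V^{p',1-s}$. By the definition of these spaces, each of $G$ and $TF$ may be used to test the equation of the other. So
\[
\int_\Omega\langle F,G\rangle=\int_\Omega\langle ATF,G\rangle=\int_\Omega\langle TF,AG\rangle=0,
\]
and $G=0$. This completes the proof of Theorem~\ref{thm:main}.

\section{The Dirichlet problem with data in $L^2$}\label{sec:L2}

We now prove Theorem~\ref{thm:L2}. Let $g$ be the Green function of $\Omega$, extended by zero, and let $\omega$ be the elliptic measure. We place the pole at distance at least $100\rho_1$ from~$\Gamma$. For $y\in\Gamma$ let $\Theta(y,t)=t^{-n}\omega(B(y,t))$. By Lemma~\ref{lem:geometry}, the constants in the standard estimates for $g$ and $\omega$ at scales up to $10\rho_1$ are independent of the parameters of the construction.

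Let $B_i$ have generation $j$, and let $y\in\Gamma\cap2B_i$. We claim that
\begin{equation}\label{eqn:compare}
\frac{\Theta(y,t)}{\Theta(y,r)}\leq C\frac{\Theta^i(y,t)}{\Theta^i(y,r)}\quad\text{if }\rho_{j+1}(y)/2\leq t\leq r\leq r_i\text{ and }t>0.
\end{equation}
By \eqref{eqn:sandwich}, $y+t\nu_i$ is a corkscrew point at scale $t$ for both $\Omega$ and $U_{\psi_i}$, and likewise at scale~$r$. Near $y$, the function $g$ is a subsolution that vanishes outside $U_{\psi_i}$. By the Carleson estimate, $g\leq Cg(y+r\nu_i)$ in $B(y,4r)$.

Take a cylinder of size $2r$ about $y$, and intersect it with $U_{\psi_i}$. There $g$ is bounded by the solution that is $0$ on the graph and $Cg(y+r\nu_i)$ on the rest of the boundary. Comparing this solution with the Green function $g_i$ of $U_{\psi_i}$, we find that
\[
g(y+t\nu_i)/g(y+r\nu_i)\leq Cg_i(y+t\nu_i)/g_i(y+r\nu_i).
\]
This is \eqref{eqn:compare}.

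\subsection{Balls of the construction}

Fix a small $t_0>0$. For a ball $B_i$ of any generation let $y_i\in\Gamma$ be a point nearest to $x_i$, and let $\Theta_i=\Theta(y_i,\max(r_i,t_0))$. Let $S$ be the least number such that
\[
\int_{B_i}\Theta(y,t_0)^2\,d\sigma(y)\leq S\,r_i^n\Theta_i^2
\]
for all balls of all generations. If $r_i<t_0$, this inequality holds with constant $C$, by doubling. Only finitely many balls remain, so $S<\infty$.

Let $B_i$ have generation $j$ and $r_i\geq t_0$, and let $f(y)=\sup_{t\leq r_i}\Theta^i(y,t)$. The set $\Gamma\cap B_i$ is covered by $\overline{F_j}$ and the children $B_{i'}$ of~$B_i$. We have $\Theta^i(y,r_i)\approx1$. So by \eqref{eqn:compare} and doubling,
\[
\Theta(y,t_0)\leq C\Theta_if(y)\ \text{ on }\overline{F_j}\cap B_i,\qquad\Theta_{i'}\leq C\Theta_i\inf_{\Gamma_j\cap B_{i'}}f.
\]
The sets $\Gamma_j\cap B_{i'}$ have bounded overlap and lie in $2B_i\setminus F_j$. Therefore
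\[
\Theta_i^{-2}\int_{B_i}\Theta(y,t_0)^2\,d\sigma\leq C\int_{2B_i\cap\Gamma_j}f^2\,d\HH^n+CS\int_{2B_i\cap\Gamma_j\setminus F_j}f^2\,d\HH^n.
\]
By \eqref{eqn:selected}, \eqref{eqn:bad} and H\"older's inequality,
\[
S\leq C\eps^{-2/q}\bigl(1+\gamma^{1-2/q}S\bigr).
\]
We fix $\gamma$ so that $C\eps^{-2/q}\gamma^{1-2/q}\leq1/2$. Then $S\leq C\eps^{-2/q}$ for every~$t_0$.

\subsection{Arbitrary balls}

Constants may now depend on all of the parameters. We claim that
\begin{equation}\label{eqn:RH:discrete}
\int_{B(x,r)}\Theta(y,t_0)^2\,d\sigma(y)\leq Cr^n\Theta(x,r)^2\quad\text{if $x\in\Gamma$ and $t_0\leq r\leq\rho_1$.}
\end{equation}
Choose $j$ with $\rho_{j+1}(x)<r\leq\rho_j(x)$. If $r\geq\theta^K\rho_j(x)/10$, then $\Gamma\cap B(x,r)$ is covered by boundedly many balls of generation $j$, with radii comparable to~$r$. The claim then follows from the bound on $S$ and doubling.

Otherwise $\rho_{j+1}=10^{-3}\dist(\,\cdot\,,F_j)\leq2r$ throughout $B(x,10r)$. Choose $B_i$ of generation $j$ with $x\in\frac12B_i$. Let $y\in\Gamma\cap B(x,5r)$ and $0<t\leq2r$, with $t\geq\rho_{j+1}(y)/2$. There is a point of $F_j$ within distance $Ct$ of~$y$. By \eqref{eqn:good} and doubling, $\Theta^i(y,t)\approx1$ and $\Theta^i(y,2r)\approx1$. So \eqref{eqn:compare} gives $\Theta(y,t)\leq C\Theta(x,r)$.

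This bounds $\Theta(y,t_0)$ on $\overline{F_j}\cap B(x,r)$. It also bounds $\Theta_{i'}$ for each ball $B_{i'}$ of generation $j+1$ that meets $B(x,r)$. These balls cover the rest of $\Gamma\cap B(x,r)$ and satisfy $\sum r_{i'}^n\leq Cr^n$. The bound on $S$ now gives \eqref{eqn:RH:discrete}.

Let $t_0\to0$. Because $\sigma$ is Ahlfors regular, every weak limit of the measures $\Theta(\,\cdot\,,t_0)\,d\sigma$ is comparable to~$\omega$. So \eqref{eqn:RH:discrete} shows that $\omega$ is absolutely continuous and satisfies \eqref{eqn:RH} for $r\leq\rho_1$. Larger radii follow by covering. Solvability of the $L^2$ Dirichlet problem is a standard consequence of \eqref{eqn:RH}; see \cite{Ken94}.

\section{An operator with no good Lipschitz domain}\label{sec:Lipschitz}

In this section we prove Theorem~\ref{thm:Lipschitz}.

By \cite{ModM80} (see also \cite{CafFK81}), there is a planar real symmetric operator with continuous coefficients whose elliptic measure is singular on a flat piece of the boundary. Make a linear change of variables, magnify near a point of that piece, and add $d-2$ dummy variables. We obtain real symmetric coefficients $A_*$ on $B(0,1)$ with $|A_*-I|\leq\eps$, and a positive solution $v_*$ in the upper half of $B(0,1)$ that vanishes on the flat part of the boundary. When $v_*$ is extended by zero, the measure $\Div A_*\nabla v_*$ is singular with respect to~$\HH^n$.

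\subsection{The coefficients}

\begin{lem}\label{lem:pattern}
Let $d\geq3$ and $0<e<1$. There are an $R=R(e)\geq1$ and a family of disjoint balls $B(Y,1)$, each with a unit vector $\nu_Y$, with the following property. For each $X\in\R^d$ and each unit vector $\nu$, some ball of the family satisfies
\[
|Y-X|\leq R,\qquad|(Y-X)\cdot\nu|\leq e,\qquad|\nu_Y-\nu|\leq e.
\]
\end{lem}

\begin{proof}
Choose $\lceil R^{5/4}\rceil$ pairs $(Y,\nu_Y)$ independently and uniformly, with $Y$ in the torus of side $R$, and extend periodically. The probability that two balls meet is at most $CR^{5/2-d}$.

Take a net of pairs $(X,\nu)$, with mesh $e/10$ in $X$ and $e/(10R)$ in~$\nu$. Its size is polynomial in~$R$. For a pair in the net, each random ball satisfies the three conditions, with $R/3$ and $e/2$ in place of $R$ and $e$, with probability at least $c(e)/R$. The probability that no ball does is at most $\exp(-c(e)R^{1/4})$. For large $R$, some choice has disjoint balls and serves the whole net, and so serves every pair.
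\end{proof}

On each ball $B(Y,1)$ let $A^e$ be a copy of $A_*$, rotated so that the upward direction becomes~$\nu_Y$. Let $A^e=I$ elsewhere.

Fix a countable dense set of orthonormal frames. In each frame consider the two-dimensional planes $\ell\times\R$, where $\ell$ is a line through two rational points of~$\R^n$. List the pairs consisting of such a plane and a number $e\in\{1/2,1/3,\dots\}$ as $(P_k,e_k)$, $k\geq1$, so that each pair occurs infinitely often.

Let $Z_k$ be the $2R(e_k)s_k$-neighborhood of $P_k\cap B(0,k)$. Because $d\geq3$, we may choose $s_k\to0$ so fast that $\sum_{l>k}|Z_l|\leq s_k^d/k$. Almost every $X$ lies in only finitely many of the sets~$Z_k$. Let $A(X)=A^{e_k}(X/s_k)$, where $k$ is the last index with $X\in Z_k$, and let $A(X)=I$ if there is no such index.

\subsection{Failure of the $A_\infty$ condition}

Let $\Omega$ be a bounded Lipschitz domain. In one of our frames, a piece of $\Omega$ is the region above the graph of a Lipschitz function $\psi$ on a ball $\Delta\subset\R^n$. Let $M$ be the Lipschitz constant of $\psi$ on~$\Delta$.

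Let $\zeta>0$. There are rational points of $\Delta$ between which the difference quotient of $\psi$ exceeds $M-\zeta^2$. So at some point $x_0$ of the segment joining them, the derivative of $\psi$ in the unit direction $v$ of the segment exceeds $M-\zeta^2$. If $y\neq0$ is small and $T=|y|/\zeta$, then
\[
\psi(x_0+y)\leq\psi(x_0-Tv)+M|y+Tv|\leq\psi(x_0)+My\cdot v+(1+M)\zeta|y|.
\]
Comparison with $x_0+Tv$ gives the matching lower bound.

Given $e$, we take $\zeta$ much smaller than $e/((1+M)R(e))$. The point $X_0=(x_0,\psi(x_0))$ lies on one of our planes~$P$. Choose a large $k$ with $(P_k,e_k)=(P,e)$. The ball $B(X_0,2R(e)s_k)$ lies in $Z_k$, and in this ball $\partial\Omega$ is within $es_k$ of a hyperplane through~$X_0$. Lemma~\ref{lem:pattern} gives a ball of radius $s_k$ aligned with this hyperplane. Rescale and rotate it to $B(0,1)$. There the image $\Omega_e$ of $\Omega$ agrees with the upper half-ball outside a strip of width $Ce$, and the coefficients $A_e$ equal $A_*$ outside a set of measure at most $1/k\leq e$.

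Let $v_e$ be the rescaled Green function of $\Omega$ with a fixed pole, extended by zero and normalized by $v_e(0,1/2)=1$. The domains $\Omega_e$ are uniformly Lipschitz. So the functions $v_e$ are bounded in $C^\alpha\cap W^{1,2}$ on $B(0,3/4)$, for some $\alpha>0$. Along a subsequence with $e\to0$ they converge to a function $v$, which is a positive solution for $A_*$ in the upper half of this ball and vanishes in the lower half. The measures $\mu_e=\Div A_e\nabla v_e$ are multiples of elliptic measure, and they converge weakly to $\mu=\Div A_*\nabla v$.

Suppose that elliptic measure in $\Omega$ is $A_\infty$. Then for some $q>1$ the densities of the measures $\mu_e$ are bounded in $L^q(\partial\Omega_e\cap B(0,1/2))$. For any finite family of balls $B(y_j,t_j)\subset B(0,1/2)$ we conclude that
\[
\mu\Bigl(\bigcup_jB(y_j,t_j)\Bigr)\leq C\Bigl(\sum_jt_j^n\Bigr)^{1-1/q}.
\]
Thus $\mu$ is absolutely continuous with respect to $\HH^n$ near the origin. But by the comparison principle $v\approx v_*$ there, and so $\mu$ is comparable to the nonzero singular measure $\Div A_*\nabla v_*$. This contradiction proves Theorem~\ref{thm:Lipschitz}.

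\end{document}
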